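\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\PP}{\ensuremath{\mathcal{P}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\Large Approximation schemes for sum coloring and sum multicoloring\\ of interval and chordal graphs.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that minimum sum coloring has a deterministic polynomial time approximation scheme (PTAS) on interval graphs and, more generally, on chordal graphs. The best ratios known were $1.796$ and $1.796+\eps$. The scheme allows arbitrary weights and extends to preemptive sum multicoloring, with or without release dates. We use Sitters' decomposition for minimum latency problems to arrive at a packing problem with a constant number of time segments. That problem is solved by rounding a Sherali--Adams relaxation, where each vertex is conditioned on a small random sample of its earlier neighbors. As a second application we obtain a PTAS for non-preemptive sum multicoloring of interval graphs, for which the best ratio was $10.874$. The remaining case, the non-preemptive problem on chordal graphs, is shown to have no PTAS unless $\PP=\NP$.

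\medskip\noindent
Remark: Sum coloring of interval graphs has been listed as APX-hard in the literature. By our result, that claim is false unless $\PP=\NP$. See the introduction.
\end{abstract}

\section{Introduction}

The sum coloring problem (also called the chromatic sum problem) asks for a proper coloring of a graph by positive integers in which the sum of the colors is as small as possible. One may think of the vertices as unit length jobs and of the edges as conflicts. The color of a job is its completion time, and the goal is to minimize the average completion time. In sum \emph{multi}coloring the jobs have arbitrary lengths, and they are processed either with or without preemption~\cite{BHKSS}. Sum coloring was introduced by Kubicka~\cite{Kubicka} and by Supowit~\cite{Supowit}, whose application in VLSI design leads to interval graphs.

On general graphs, the problem is about as hard to approximate as the chromatic number~\cite{BBHST}, and it is APX-hard on bipartite graphs~\cite{BK}. Approximation schemes are known for planar graphs and graphs of bounded treewidth~\cite{HK}. For interval graphs, \NP-hardness was proved by Szkaliczki~\cite{Szkaliczki}, and Marx~\cite{Marx} gave a shorter proof. Nicoloso et al.~\cite{NSS} found a $2$-approximation. In 2003, Halld\'orsson, Kortsarz and Shachnai~\cite{HKS} lowered the ratio to $1.796$, where it has remained. For chordal graphs, the ratio $3.591$ of Gandhi et al.~\cite{GHKS} was improved to $1.796+\eps$ by DeHaan and Friggstad~\cite{DF}. The ratios for multicoloring are larger. Gandhi et al.~\cite{GHKS} obtained $5.436$ for the preemptive problem on perfect graphs and $11.273$ for the non-preemptive problem on interval graphs. Lindermayr, Liu and Megow~\cite{LLM} reduced the latter to $10.874$, and their framework gives $2+\eps$ if preemption at non-integer times is allowed. We replace all these ratios by $1+\eps$ on interval graphs and, except in the non-preemptive case, on chordal graphs.

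Sum coloring of interval graphs is sometimes stated to be APX-hard; see for example~\cite[Table~1]{DF}. As far as we know, the statement goes back to the thesis~\cite{Gonen}. We have not seen its proof and cannot say where it fails, but it is incompatible with Theorem~\ref{th:main} unless $\PP=\NP$. The \NP-hardness results are not affected. Because of this conflict, Section~\ref{sec:sub} includes a short separate proof for unit lengths that uses only elementary tools.

The constant factor algorithms in~\cite{HKS,GHKS,DF,LLM} concatenate partial schedules whose lengths grow by a small constant factor. Each job then waits for all earlier parts, which costs a constant factor. Sitters~\cite{Sitters} met the same obstacle for the traveling repairman problem. His idea is to restart at randomly shifted time points that grow by a \emph{large} factor depending on $\eps$. The waiting then costs only a factor $1+\eps$, and each part becomes a problem with a constant number of time segments. This idea is the basis of our schemes. We use it in the form of Sitters and Yang~\cite{SY}, where a linear program decides which job goes to which part. A related partition, by job lengths, appears in~\cite{HK}.

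What is left is to assign jobs to a constant number of segments such that no clique overfills a segment. Long jobs can be handled by dynamic programming, since a clique has few of them. Short jobs can be handled by independent rounding of a linear program. DeHaan and Friggstad~\cite{DF} choose between these two methods in their PTAS for the maximum $k$-colorable subgraph problem. In multicoloring, both kinds of jobs occur in the same clique. Our main new tool deals with them together. We sample jobs with probability proportional to their length, so that a clique contains a constant number of sampled jobs, and we round each job conditioned on its earlier sampled neighbors. A job is rounded \emph{before} we decide whether it is in the sample. Therefore the sample stays representative, although it steers the rounding.

The ingredients of this tool have been used elsewhere. The Sherali--Adams relaxation~\cite{SA} is known to be exact for bounded treewidth~\cite{BO}. Sampling and conditioning are standard for dense constraint satisfaction problems~\cite{AKK,FK}. The martingale argument for sampling from an adaptively generated sequence is as in Ben-Eliezer and Yogev~\cite{BY}.

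Our second application is the non-preemptive problem on interval graphs, which is the min-sum version of dynamic storage allocation. Here we combine the same two steps with a theorem of Buchsbaum et al.~\cite{BKKRT}.

\subsection{Preliminaries}

\begin{definition}
An instance of sum multicoloring consists of a graph $G=(V,E)$ whose vertices are called jobs. Job $v$ has an integer length $p_v\ge1$ and an integer weight $w_v\ge 0$, both given in binary. A schedule gives each job $v$ a set of $p_v$ positive integers (colors), such that adjacent jobs get disjoint sets. In the preemptive problem the sets are arbitrary. In the non-preemptive problem each set consists of consecutive integers. The completion time $C_v$ is the largest color of $v$, and the value $\sum_v w_vC_v$ is to be minimized. Sum coloring is the case where all lengths are $1$.
\end{definition}

We identify color $t$ with the time interval $[t-1,t)$. The \emph{makespan} of a schedule is $\max_vC_v$. We write $\OPT$ for the optimal value, $\OPT(X)$ for that of the subinstance induced by $X\subseteq V$, and $p(X)$ and $w(X)$ for sums over $X$. The \emph{load} of $X$ is the maximum of $p(Q)$ over all cliques $Q\subseteq X$.

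\begin{theorem}\label{th:main}
There is a deterministic PTAS for (i) preemptive sum multicoloring of chordal graphs, and (ii) non-preemptive sum multicoloring of interval graphs.
\end{theorem}

\begin{corollary}
Weighted sum coloring has a PTAS on chordal graphs, and hence on interval graphs.
\end{corollary}

A fully polynomial scheme is impossible unless $\PP=\NP$, since unweighted sum coloring of interval graphs is \NP-hard and its optimum is an integer of size at most $|V|^2$. The restriction to interval graphs in (ii) is needed as well.

\begin{theorem}\label{th:hard}
Unless $\PP=\NP$, there is no PTAS for (weighted) non-preemptive sum multicoloring of chordal graphs.
\end{theorem}

The vertices of a chordal graph can be numbered $1,\dots,n$ in polynomial time such that, for every $v$, the set of \emph{earlier} neighbors
\[N(v)=\{j<v\mid jv\in E\}\]
is a clique~\cite{Golumbic}. We fix such a numbering and let $N[v]=N(v)\cup\{v\}$. A clique with last vertex $v$ is contained in $N[v]$. For interval graphs we number by left endpoints. Then we also have
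\begin{equation}\label{eq:umbrella}
i<j<k\ \text{ and }\ ik\in E\quad\Longrightarrow\quad ij\in E.
\end{equation}

\begin{lemma}\label{lem:makespan}
Suppose that the load is at most $L$ and that all lengths are at most $P\le L$. The following can be found in polynomial time.
\begin{enumerate}
\item[(a)] For a chordal graph, a preemptive schedule of makespan at most $L$.
\item[(b)] For an interval graph, a non-preemptive schedule of makespan at most $3L$. (Gergov~\cite{Gergov})
\item[(c)] For an interval graph, a non-preemptive schedule of makespan at most $(1+c_0(P/L)^{1/7})L$, where $c_0$ is an absolute constant. (Buchsbaum et al.~\cite{BKKRT})
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the jobs in order and give $v$ the first $p_v$ colors that are not used on $N(v)$. Then $C_v\le p(N[v])\le L$. The color sets are stored as unions of intervals. Each job creates at most one new endpoint, so the time is polynomial. The cited bounds (b) and (c) increase with $L$ and $P$, so they may be applied with upper bounds on these parameters.
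\end{proof}

We take $c_0$ to be a positive integer. In both settings of Theorem~\ref{th:main}, a set of load $L$ can be scheduled within time $3L$. This lets us cut off the tail of a schedule.

\begin{lemma}\label{lem:cut}
Let $1/\gamma$ be a positive integer and let the integer $L$ be at least the load. In polynomial time, any schedule can be changed into one of makespan at most $6L/\gamma$, while no completion time grows by more than a factor $1+\gamma$.
\end{lemma}
\begin{proof}
Remove the jobs that complete after time $3L/\gamma$. Schedule them from scratch between time $3L/\gamma$ and time $3L/\gamma+3L=(1+\gamma)3L/\gamma$.
\end{proof}

\subsection{Segmented packing}

The next problem plays the role that the segmented TSP has in~\cite{Sitters}. In our applications, a label tells how a job is placed in the time segments, and the coordinates measure how full the segments are. Vectors are compared coordinatewise, and a number that is added to a vector is added to each coordinate.

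\begin{definition}
An instance of segmented packing in dimension $d$ consists of a chordal graph, numbered as above, with lengths $p_v>0$, an upper bound $L$ on the load, and penalties $z_v\ge0$. Each job $v$ has a list of labels. A label $a$ of $v$ has a cost $c_v(a)\ge0$, a usage vector $u_v(a)\in[0,p_v]^d$ and a tolerance vector $b_v(a)\in\mathbb{R}^d$. All numbers are rational. A labeling $y$ selects a label $y_v$ for each job. Let
\[c(y)=\sum_vc_v(y_v)\qquad\text{and}\qquad \ell_v(y)=\sum_{j\in N(v)}u_j(y_j).\]
The labeling is feasible if $\ell_v(y)\le b_v(y_v)$ for all $v$. Job $v$ is $\eta$-overloaded if $\ell_v(y)\le b_v(y_v)+\eta L$ fails in some coordinate.
\end{definition}

\begin{theorem}\label{th:packing}
For all constants $d$ and $\eta,\delta>0$, there is a deterministic polynomial time algorithm that finds a labeling $y$ such that, for every feasible labeling $y^*$,
\[c(y)+\sum_{v\text{ is $\eta$-overloaded in }y}z_v\ \le\ c(y^*)+\delta\sum_vz_v.\]
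\end{theorem}

Section~\ref{sec:reduce} derives Theorem~\ref{th:main}(i) from Theorem~\ref{th:packing}, which is proved in Section~\ref{sec:packing}. Theorems~\ref{th:main}(ii) and~\ref{th:hard} are proved in Section~\ref{sec:np}.

\section{Reducing sum multicoloring to segmented packing}\label{sec:reduce}

The reduction has two steps. First we split the jobs into blocks that are scheduled one after the other. Within a block, an additive error of a small fraction of the load per unit of weight does no harm. Then we obtain such an additive approximation from Theorem~\ref{th:packing}. The first step is the same with and without preemption.

\subsection{Restricting the instances}\label{sec:blocks}

We start with rough estimates $D_v$ of the completion times.

\begin{lemma}\label{lem:estimates}
In polynomial time we can find numbers $D_v\in\{1,2,4,\dots\}$ such that $\sum_vw_vD_v\le4\,\OPT$ and, for every integer $k\ge0$, the set $\{v\mid D_v\le2^k\}$ has load at most $2^{k+1}$.
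\end{lemma}
\begin{proof}
Take variables $x_{vk}\ge0$ for $0\le k\le\lceil\log_2p(V)\rceil$ and minimize $\sum_{v,k}w_v2^kx_{vk}$ subject to
\[\sum_kx_{vk}=1\ \text{ for all }v,\qquad \sum_{j\in N[v]}p_j\sum_{k'\le k}x_{jk'}\le2^k\ \text{ for all }v,k.\]
Some optimal schedule has makespan at most $p(V)$. Setting $x_{vk}=1$ for $k=\lceil\log_2C_v\rceil$ shows that the minimum is at most $2\,\OPT$. Given an optimal $x$, let $D_v=2^k$ for the smallest $k$ with $\sum_{k'\le k}x_{vk'}\ge1/2$. Then $\sum_{k'\ge k}x_{vk'}>1/2$, so $D_v\le2\sum_{k'}2^{k'}x_{vk'}$. This gives the first claim. The second follows from the constraints, and it is trivial if $2^k\ge p(V)$.
\end{proof}

\begin{definition}
An additive scheme is an algorithm that, for every constant $\gamma>0$, finds in polynomial time a schedule of value at most $\OPT+\gamma LW$. Here, $L$ is the load and $W$ is the total weight of the instance.
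\end{definition}

The next lemma is the decomposition of~\cite{Sitters,SY}, adapted to our problem.

\begin{lemma}\label{lem:decomposition}
In each of the two settings of Theorem~\ref{th:main}, an additive scheme yields a PTAS.
\end{lemma}
\begin{proof}
Let $1/\eps$ be a positive integer, $K=96/\eps^2$ and $\gamma=\eps\,2^{-K-3}$. Draw $h_0$ uniformly from $\{0,\dots,K-1\}$ and let $A_i=2^{iK+h_0}$. Since $A_{-1}<1$, the blocks
\[V_i=\{v\mid A_{i-1}<D_v\le A_i\},\qquad i\ge0,\]
partition $V$. Block $V_i$ has load at most $2A_i=2^{K+1}A_{i-1}$. Hence, the additive scheme finds a schedule for $V_i$ of value at most
\[\OPT(V_i)+\gamma\,2^{K+1}A_{i-1}w(V_i)\le\OPT(V_i)+\frac{\eps}{4}\sum_{v\in V_i}w_vD_v.\]
Restricting an optimal schedule to each block shows that $\sum_i\OPT(V_i)\le\OPT$. So these values sum to at most $(1+\eps)\OPT$. Apply Lemma~\ref{lem:cut} with parameter $\eps$ to each of the schedules. The sum is now at most $(1+\eps)^2\OPT$, and the schedule for $V_i$ has makespan at most $12A_i/\eps$.

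Concatenate the schedules in order of $i$. A job $v\in V_i$ is delayed by at most $\sum_{0\le i'<i}12A_{i'}/\eps\le24A_{i-1}/\eps$. For fixed $v$, the number $\log_2(D_v/A_{i-1})$ is uniform on $\{1,\dots,K\}$, so $\E[A_{i-1}]\le D_v/K$. The expected total weighted delay is therefore at most
\[\frac{24}{\eps K}\sum_vw_vD_v\le\frac{96}{\eps K}\,\OPT=\eps\,\OPT.\]
We try all $K$ values of $h_0$. The best schedule has value at most $(1+4\eps)\OPT$, and we made at most $Kn$ calls to the additive scheme.
\end{proof}

\subsection{The subproblem}\label{sec:sub}

It remains to give an additive scheme. Assume that $1/\gamma\ge4$ is an integer. It suffices to reach value $\OPT+O(\gamma)LW$, where $O(\cdot)$ hides only absolute constants. By Lemma~\ref{lem:makespan} we have $\OPT\le3LW$. Hence, a factor $1+O(\gamma)$ is within the allowed error too. By Lemma~\ref{lem:cut} there is a schedule $\sigma^*$, with completion times $C^*_v$, such that
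\begin{equation}\label{eq:star}
\max_vC_v^*\le H:=6L/\gamma\qquad\text{and}\qquad\sum_vw_vC_v^*\le\OPT+3\gamma LW.
\end{equation}
All of this holds in both settings. In the rest of this section we consider the preemptive problem. Let
\[\lambda=\lceil\gamma L\rceil\qquad\text{and}\qquad m=6/\gamma^2.\]
For $h=1,\dots,m$, \emph{segment} $h$ consists of the colors $(h-1)\lambda+1,\dots,h\lambda$. The segments cover $\sigma^*$. If $v$ completes in segment $h$, then $h\lambda\le C_v^*+\lambda-1\le C^*_v+\gamma L$.

Before the general case we treat unit lengths, for which Theorem~\ref{th:packing} is not needed if randomization is allowed.

\paragraph{Example: sum coloring.}
If $L<\gamma^{-5}$, then both the treewidth $L-1$ and the number $H$ are bounded by constants. The best coloring with colors $1,\dots,H$ is found by the standard dynamic program on a tree decomposition.

Otherwise, $\gamma^{-4}\le\lambda\le2\gamma L$. Minimize $\sum_{v,h}w_vh\lambda x_{vh}$ over $x\ge0$ with $\sum_hx_{vh}=1$ and $\sum_{j\in N[v]}x_{jh}\le\lambda$ for all $v$ and $h$. Schedule $\sigma^*$ shows that the minimum is at most $\OPT+4\gamma LW$. Let each job $v$ independently pick segment $h$ with probability $x_{vh}$. Job $v$ \emph{fails} if more than $(1+\gamma)\lambda$ jobs of $N(v)$ pick the same segment as $v$. Given the pick of $v$, the number of such jobs has mean and variance at most $\lambda$. By Chebyshev's inequality, $v$ fails with probability at most $1/(\gamma^2\lambda)\le\gamma^2$.

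The jobs of one segment that do not fail have load at most $(1+\gamma)\lambda+1\le(1+2\gamma)\lambda$, so that many colors suffice for them. Color the segments in order and then color the failed jobs with $L$ new colors. All colors are $O(L/\gamma)$. The expected value is at most
\[(1+2\gamma)(\OPT+4\gamma LW)+\gamma^2W\cdot O(L/\gamma)=\OPT+O(\gamma)LW.\]
Taking expectations in the proof of Lemma~\ref{lem:decomposition}, we get a randomized PTAS for sum coloring of chordal graphs. \hfill$\Box$

\begin{lemma}\label{lem:pmtn}
Preemptive sum multicoloring of chordal graphs has an additive scheme.
\end{lemma}
\begin{proof}
We define a segmented packing instance of dimension $m$. Call an integer in $[0,p_v]$ \emph{allowed} for $v$ if it equals $p_v$ or is a multiple of $\lceil\gamma^2p_v\rceil$. There are at most $\gamma^{-2}+2$ allowed values. A label of $v$ is a vector $a=(a_1,\dots,a_m)$ of allowed values with $\sum_ha_h\ge p_v$. Let
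\[u_v(a)=a,\qquad b_v(a)=\lambda+\gamma^2L-a,\qquad c_v(a)=w_v\lambda\max\{h\mid a_h>0\}.\]
The penalty is $z_v=w_vT$, where $T=(2m+1)L$.

For each $v$ and $h$, count the colors that $\sigma^*$ gives to $v$ in segment $h$, and round this count up to an allowed value. This adds at most $\gamma^2p_v$ and leaves zero unchanged. On the clique $N[v]$ the counts for one segment sum to at most $\lambda$, so the rounded counts sum to at most $\lambda+\gamma^2L$. Hence we get a feasible labeling $y^*$, and $c(y^*)\le\OPT+4\gamma LW$.

Apply Theorem~\ref{th:packing} with $\eta=\gamma^2$ and $\delta=\gamma/(2m+1)$, so that $\delta\sum_vz_v=\gamma LW$. Let $y$ be the labeling found and let $X$ be the set of jobs that are not $\eta$-overloaded. For all $v\in X$ and all $h$,
\[\sum_{j\in N[v]}(y_j)_h\le\lambda+2\gamma^2L\le(1+2\gamma)\lambda.\]
So the set $X$ with lengths $(y_v)_h$ has load at most $(1+2\gamma)\lambda$. Schedule it by Lemma~\ref{lem:makespan}(a), concatenate these $m$ schedules, and drop surplus colors. A job of $X$ whose last nonzero coordinate is $h$ completes by time $(1+2\gamma)h\lambda$. This is at most $2mL$, since $\lambda\le L$. Schedule $V\setminus X$ afterwards. These jobs complete by time $T$. The value of the schedule is at most
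\[(1+2\gamma)\Big(c(y)+\sum_{v\notin X}z_v\Big)\le(1+2\gamma)(\OPT+5\gamma LW)=\OPT+O(\gamma)LW.\qedhere\]
\end{proof}

Lemmas~\ref{lem:decomposition} and~\ref{lem:pmtn} give Theorem~\ref{th:main}(i).

\section{Approximating segmented packing}\label{sec:packing}

In this section we prove Theorem~\ref{th:packing}. Scale lengths, usages and tolerances such that $L=1$. Then $p(N[v])\le1$ for all $v$. We use the constants
\[s=\left\lceil\frac{64d}{\eta^2\delta}\right\rceil\qquad\text{and}\qquad r=\left\lceil\frac{16s}{\eta\delta}\right\rceil.\]

\subsection{The sample}

Let $\xi_1,\dots,\xi_n\in\{0,1\}$ be independent coins with $\Pr[\xi_j=1]=\pi_j:=\min\{1,sp_j\}$. The sample is built in the order $1,\dots,n$. Let $S_j$ be the set of sampled jobs in $N(j)$. Let $\chi_j=1$ if $|S_j|<r$ and $\chi_j=0$ otherwise. Job $j$ is \emph{sampled} if $\chi_j\xi_j=1$. Thus the sample depends only on the coins.

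If $j$ is the last sampled job of a clique, then the other sampled jobs of that clique lie in $S_j$. So a clique has at most $r$ sampled jobs. In particular, $|S_v|\le r$ for all $v$.

If $N(v)\ne\emptyset$, then we call its last job $v'$ the \emph{parent} of $v$. Since $N(v)\subseteq N[v']$, the set $S_v$ is determined by $S_{v'}$ and $\xi_{v'}$, and these two are independent. Hence, all probabilities $\Pr[S_v=S]$ can be computed in polynomial time, in order of $v$.

Given a labeling $y$, we estimate $\ell_v(y)$ by
\[e_v(y)=\sum_{j\in S_v}u_j(y_j)/\pi_j.\]
To bound the error, define for each coordinate $h$
\[\Delta_{jh}=\chi_j\,u_j(y_j)_h\Big(\frac{\xi_j}{\pi_j}-1\Big),\qquad Y_{vh}=\sum_{j\in N(v)}\Delta_{jh},\qquad F_v=\sum_{j\in N(v)}(1-\chi_j)p_j,\]
and let
\[Z_v=\frac{16}{\eta^2}\sum_{h=1}^dY_{vh}^2+\frac4\eta F_v.\]
The next lemma allows the labels to depend on earlier coins.

\begin{lemma}\label{lem:sample}
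(a) If $e_v(y)$ and $\ell_v(y)$ differ by more than $\eta/2$ in some coordinate, then $Z_v\ge1$.

(b) Let $y$ be a random labeling such that, for every $j$, the coin $\xi_j$ is independent of $(y_1,\dots,y_j,\xi_1,\dots,\xi_{j-1})$. Then $\E[Z_v]\le\delta/2$ for all $v$.
\end{lemma}
\begin{proof}
(a) We have
\[e_v(y)_h-\ell_v(y)_h=Y_{vh}-\sum_{j\in N(v)}(1-\chi_j)u_j(y_j)_h,\]
and the last sum lies between $0$ and $F_v$. So a difference of more than $\eta/2$ implies $|Y_{vh}|>\eta/4$ or $F_v>\eta/4$.

(b) Condition on $y_1,\dots,y_j,\xi_1,\dots,\xi_{j-1}$. This fixes $\chi_j$, $u_j(y_j)$ and all $\Delta_{ih}$ with $i<j$. The conditional mean of $\Delta_{jh}$ is zero. Its conditional second moment is at most $p_j^2(1/\pi_j-1)\le p_j/s$. Hence, the cross terms in $\E[Y_{vh}^2]$ vanish and
\[\E[Y_{vh}^2]=\sum_{j\in N(v)}\E[\Delta_{jh}^2]\le1/s.\]
Further, $\E|S_j|\le\sum_{i\in N(j)}\pi_i\le s$. Markov's inequality gives $\Pr[\chi_j=0]\le s/r$, and so $\E[F_v]\le s/r$. Together,
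\[\E[Z_v]\le\frac{16d}{\eta^2s}+\frac{4s}{\eta r}\le\frac\delta2.\qedhere\]
\end{proof}

Call $v$ \emph{suspect} if $e_v(y)\le b_v(y_v)+\eta/2$ fails in some coordinate. Let $f_v=c_v(y_v)+z_v$ if $v$ is suspect, and $f_v=c_v(y_v)$ otherwise. This number depends only on the set $S=S_v$ and on the labeling $a$ of $S\cup\{v\}$. We also write it as $f_v(S,a)$.

\subsection{The relaxation and its rounding}

\paragraph{Linear program.}
For every clique $Q$ with $|Q|\le r+1$, including the empty one, the program has a probability distribution $\mu_Q$ on the labelings of $Q$. The constraints say that $\mu_{Q'}$ is the marginal of $\mu_Q$ whenever $Q'\subseteq Q$. The objective is to minimize
\begin{equation}\label{eq:lp}
\sum_v\ \sum_{S\subseteq N(v),\,|S|\le r}\Pr[S_v=S]\ \sum_a\mu_{S\cup\{v\}}(a)\,f_v(S,a).
\end{equation}
The program has polynomial size since $r$ is constant. Let $\mu$ be an optimal solution and let $\mathrm{LP}$ be its value.

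\begin{lemma}\label{lem:lp}
For every feasible labeling $y^*$ we have $\mathrm{LP}\le c(y^*)+\frac\delta2\sum_vz_v$.
\end{lemma}
\begin{proof}
Consider the solution in which each distribution is concentrated on the restriction of $y^*$. Its value is $c(y^*)+\sum_vz_v\Pr[v\text{ is suspect in }y^*]$. Since $\ell_v(y^*)\le b_v(y_v^*)$, a suspect job has $Z_v\ge1$ by Lemma~\ref{lem:sample}(a). By Lemma~\ref{lem:sample}(b), applied to the fixed labeling $y^*$, this has probability at most $\delta/2$.
\end{proof}

\paragraph{Rounding.}
For $v=1,\dots,n$ do the following.
\begin{enumerate}
\item Using fresh randomness, draw $y_v$ from $\mu_{S_v\cup\{v\}}$ conditioned on the labels already given to $S_v$.
\item Toss the coin $\xi_v$.
\end{enumerate}
Because of the order of these steps, Lemma~\ref{lem:sample}(b) applies to $y$.

\begin{lemma}\label{lem:law}
Fix the outcomes of all coins. Then, for every $v$, the labeling of $S_v\cup\{v\}$ has distribution $\mu_{S_v\cup\{v\}}$. In particular, step 1 never conditions on an event of probability zero.
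\end{lemma}
\begin{proof}
Fixing the coins fixes all sets $S_v$ and does not affect the randomness used in step 1. We use induction on $v$. By step 1 and the constraints of the program, it is enough to show that the labeling of $S_v$ has distribution $\mu_{S_v}$. This is trivial if $S_v=\emptyset$. Otherwise, let $j$ be the last job of $S_v$. Since $S_v$ is a clique of sampled jobs, $S_v\subseteq S_j\cup\{j\}$. By induction, the labeling of $S_j\cup\{j\}$ has distribution $\mu_{S_j\cup\{j\}}$. Its marginal on $S_v$ is $\mu_{S_v}$.
\end{proof}

By Lemma~\ref{lem:law} and~\eqref{eq:lp}, we have $\E[\sum_vf_v]=\mathrm{LP}$. By Lemma~\ref{lem:sample}(a), an $\eta$-overloaded job is suspect or has $Z_v\ge1$. So, for every outcome,
\[c(y)+\sum_{v\text{ is $\eta$-overloaded}}z_v\ \le\ \Phi:=\sum_v(f_v+z_vZ_v).\]
Lemmas~\ref{lem:sample}(b) and~\ref{lem:lp} give
\[\E[\Phi]\le\mathrm{LP}+\frac\delta2\sum_vz_v\le c(y^*)+\delta\sum_vz_v.\]

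\paragraph{Derandomization.}
We fix the pairs $(y_t,\xi_t)$ for $t=1,\dots,n$. Each time, we take an outcome of positive probability that minimizes the conditional expectation of $\Phi$. The result satisfies $\Phi\le\E[\Phi]$. It remains to show that the expectation $\E_t[\Phi]$, given the first $t$ pairs, can be computed.

Let the \emph{state} of $v$ consist of $S_v$, the labeling of $S_v\cup\{v\}$, and $\xi_v$. There are polynomially many states. The state of the parent of $v$ determines $S_v$ and its labels. Hence, given the first $v-1$ pairs, the distribution of the state of $v$ depends only on the state of its parent, through known transition probabilities. If $v$ has no parent, then this distribution is fixed. The states of jobs $1,\dots,t$ are known. So we can compute the conditional distributions of the states of $t+1,\dots,n$ one after the other. This involves products of at most $n$ rational matrices of polynomial size.

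The variables $f_j$, $\chi_j$ and $\Delta_{jh}$ are functions of the state of $j$. This gives $\E_t[f_v]$ and $\E_t[F_v]$. Finally, cross terms vanish as in Lemma~\ref{lem:sample}, so that
\[\E_t[Y_{vh}^2]=\Big(\sum_{j\in N(v),\,j\le t}\Delta_{jh}\Big)^2+\sum_{j\in N(v),\,j>t}\E_t[\Delta_{jh}^2].\]
Thus $\E_t[\Phi]$ is computed in polynomial time, and Theorem~\ref{th:packing} is proved.

\section{Generalizations and variants}

Theorem~\ref{th:main}(i) remains true if each job $v$ has an integer \emph{release date} $\rho_v\ge0$, meaning that it may only get colors larger than $\rho_v$. Redefine the load of a set as the maximum of its old load and its largest release date. A set of load $L$ can be scheduled within time $2L$, so Lemma~\ref{lem:cut} and~\eqref{eq:star} still hold. In Lemma~\ref{lem:estimates}, let $k$ range up to $\lceil\log_2(p(V)+\max_v\rho_v)\rceil$ and require $x_{vk}=0$ if $2^k\le\rho_v$. Then $D_v>\rho_v$, and the lemma holds for the new load. Lemma~\ref{lem:decomposition} needs no change, because concatenation only delays jobs.

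In Lemma~\ref{lem:pmtn}, keep only the labels of $v$ that have $a_h=0$ whenever $h\lambda\le\rho_v$. The labels of $y^*$ are among these. Start the schedule for segment $h$ at time
\[\lambda-1+(h-1)\lfloor(1+2\gamma)\lambda\rfloor\ \ge\ h\lambda-1,\]
and start the overloaded jobs at the time given by $h=m+1$, which is at least $L$. All release dates are respected. The bounds on the completion times go up by at most $\lambda-1\le\gamma L$, which adds $\gamma LW$ to the value.

\subsection{Open problems}

\paragraph{Running time.}
The degree of the polynomial grows very fast with $1/\eps$. We do not know whether time $f(\eps)n^{O(1)}$ is possible for multicoloring.

\paragraph{Release dates without preemption.}
The algorithm of the next section moves some short jobs to the start of the schedule. Release dates forbid this, and we leave that case open.

\paragraph{Chordal graphs without preemption.}
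Theorem~\ref{th:hard} excludes a PTAS. It does not exclude a constant factor, and we know of no algorithm that achieves one.

\section{Non-preemptive sum multicoloring}\label{sec:np}

Without preemption, even a very short job can prevent a long neighbor from being processed. So a small overload cannot be repaired just by stretching the segments. We show that in an interval graph the short jobs that are in the way have small load, so that they can be moved. Then we show that no repair is possible for chordal graphs, unless $\PP=\NP$.

\subsection{Reducing the problem}

Let $G$ be an interval graph. By Lemma~\ref{lem:decomposition}, we only need an additive scheme. Let $\gamma$, $H$ and $\sigma^*$ be as in~\eqref{eq:star}, where $\sigma^*$ is now non-preemptive. We may use fractional start times. Indeed, the lengths are integers, so rounding all start times down keeps a schedule feasible.

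The ranges $(\gamma^{8k+8}L,\gamma^{8k}L]$, for $k=0,\dots,\gamma^{-2}-1$, are disjoint. Choose $k$ such that the jobs with length in range $k$ have total weight at most $\gamma^2W$. Call these jobs \emph{medium}, the longer ones \emph{large} and the shorter ones \emph{small}. In this section we let
\[\lambda=\gamma^{8k+1}L,\qquad m=H/\lambda,\qquad\eta=\gamma^{8k+8}.\]
Large jobs are longer than $\lambda/\gamma$, and small jobs have length at most $\gamma^7\lambda=\eta L$. The number $m$ is an integer, and both $m$ and $1/\eta$ are bounded in terms of $\gamma$. Segment $h$ is the time interval $[(h-1)\lambda,h\lambda)$, for $h=1,\dots,m$.

We define a segmented packing instance on the small and large jobs. There are two coordinates, $(h,\text{small})$ and $(h,\text{large})$, for each segment $h$.
\begin{itemize}
\item A label of a small job $v$ is one segment $h$. Its cost is $w_vh\lambda$. The usage is $p_v$ in $(h,\text{small})$. The tolerance is $(1+\gamma^7)\lambda-p_v$ in $(h,\text{small})$ and $0$ in $(h,\text{large})$.
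\item A label of a large job $v$ is a set $I$ of consecutive segments with $|I|\lambda\ge(1-2\gamma)p_v$. Its cost is $w_v\lambda\max I$. For each $h\in I$, the usage is $p_v$ in $(h,\text{large})$, and the tolerance is $0$ in both coordinates of $h$.
\end{itemize}
All other usages are $0$ and all other tolerances are $L$. We say that a job \emph{occupies} the segments in its label. The penalties are $z_v=w_vT$, where
\[\alpha=(1+c_0\gamma)(1+4\gamma)=1+O(\gamma),\qquad T=3\gamma L+\alpha H+3L=O(L/\gamma).\]

\begin{lemma}\label{lem:npfeasible}
There is a feasible labeling $y^*$ with $c(y^*)\le\OPT+4\gamma LW$.
\end{lemma}
\begin{proof}
Give a small job the segment in which it starts in $\sigma^*$. Give a large job $v$ the segments that lie entirely within its processing interval. These have total length at least $p_v-2\lambda\ge(1-2\gamma)p_v$.

A large job shares no segment with a neighbor, since the two would overlap in $\sigma^*$. So all zero tolerances are met. The small jobs that occupy segment $h$ are processed within an interval of length $(1+\gamma^7)\lambda$. So those in a clique have at most this total length. Hence $y^*$ is feasible. The cost of job $v$ is at most $w_v(C_v^*+\lambda)\le w_v(C_v^*+\gamma L)$.
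\end{proof}

\subsection{Constructing the schedule}

Apply Theorem~\ref{th:packing} with the above $\eta$ and with $\delta=\gamma^2$. Let $y$ be the labeling found, and let $X$ be the set of small and large jobs that are not $\eta$-overloaded. Since $\eta L=\gamma^7\lambda$ is less than the length of any large job, we have the following.
\begin{itemize}
\item[(P1)] No job $v\in X$ shares a segment with a large job in $N(v)$.
\item[(P2)] The small jobs of $X$ that occupy segment $h$ have load at most $(1+2\gamma^7)\lambda$.
\item[(P3)] If a large job $v\in X$ occupies segment $h$, then the small jobs in $N(v)$ that occupy $h$ have total length at most $\gamma^7\lambda$.
\end{itemize}
Call a small job of $X$ \emph{blocked} if it shares its segment with an adjacent large job of $X$. By (P1), that large job comes later in the numbering.

\begin{lemma}\label{lem:blocked}
The blocked jobs have load at most $\gamma L$.
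\end{lemma}
\begin{proof}
Fix a segment $h$. Let $Q$ be a clique of blocked jobs that occupy $h$, and let $j$ be its last job. Among the large jobs of $X$ that occupy $h$, let $v^-$ be the last one before $j$ and let $v^+$ be the first one after $j$, as far as they exist.

Take $i\in Q$ and a large job $v>i$ that blocks it. If $v>j$, then $i<v^+\le v$ and $iv\in E$. So $i\in N(v^+)$ by~\eqref{eq:umbrella}. If $v<j$, then $i<v\le v^-<j$ and $ij\in E$. So $i\in N(v^-)$ by~\eqref{eq:umbrella}. Now (P3) gives $p(Q)\le2\gamma^7\lambda$.

Summing over the segments, any clique of blocked jobs has total length at most $2m\gamma^7\lambda=12\gamma^6L\le\gamma L$.
\end{proof}

The schedule has three parts.
\begin{enumerate}
\item The blocked jobs are scheduled in $[0,3\gamma L)$, using Lemmas~\ref{lem:blocked} and~\ref{lem:makespan}(b).
\item Then follow the $m$ segments, each stretched to length $\alpha\lambda$. A large job $v\in X$ with label $I$ starts at the beginning of its first segment. It stays within its segments, since $|I|\alpha\lambda\ge(1+4\gamma)(1-2\gamma)p_v\ge p_v$ for $\gamma\le1/4$. The small jobs of $X$ that occupy $h$ and are not blocked are scheduled in segment $h$ by Lemma~\ref{lem:makespan}(c). By (P2), they need time at most $(1+c_0\gamma)(1+2\gamma^7)\lambda\le\alpha\lambda$.
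\item The medium jobs and the overloaded jobs come last. By Lemma~\ref{lem:makespan}(b), they complete by time $T$.
\end{enumerate}
Consider two adjacent jobs of the second part that share a segment. By (P1) they are not both large. If exactly one were large, then the other would be blocked. So both are small, and they do not overlap by construction. Hence the schedule is feasible.

A job $v\in X$ contributes at most $3\gamma Lw_v+\alpha c_v(y_v)$ to the value, and an overloaded job contributes at most $z_v$. The medium jobs contribute at most $\gamma^2WT$ in total. By Theorem~\ref{th:packing} and Lemma~\ref{lem:npfeasible}, the value is at most
\[3\gamma LW+\alpha\big(\OPT+4\gamma LW+\gamma^2WT\big)+\gamma^2WT=\OPT+O(\gamma)LW.\]
This is an additive scheme, and Theorem~\ref{th:main}(ii) follows.

\subsection{Hardness for chordal graphs}

We prove Theorem~\ref{th:hard} by a reduction from minimum vertex cover in cubic graphs, which has no PTAS unless $\PP=\NP$~\cite{AK}. As in other reductions for scheduling with conflicts, see for example~\cite{BHL}, auxiliary jobs restrict the times at which a job can be processed.

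Fix an integer $M\ge8$. Let $G_0$ be a cubic graph with $n$ vertices and let $\tau$ be the size of a minimum vertex cover. There are $3n/2$ edges, so $\tau\ge n/2$. By taking $M$ disjoint copies, we may assume that $\beta=n/M$ is an integer. Greedily give each vertex a \emph{type} in $\{1,2,3,4\}$ such that adjacent vertices have different types.

\paragraph{The instance.}
Each vertex of $G_0$ gives a job of length $1$, and these jobs form a clique. Each edge gives a job of length $n$ that is adjacent to the jobs of its two endpoints. It has the types of both endpoints. These $\nu=5n/2$ \emph{main} jobs have weight $1$.

Every main job has its own \emph{gadget}, which is a clique of eight jobs $q_1,\dots,q_8$. Job $q_k$ has weight $(9-k)M^2$. Its length is $n$ for $k\le7$ and $Mn$ for $k=8$. A main job is adjacent to all jobs of its gadget, except to $q_{2i-1}$ if it has type $i$.

The main jobs induce a split graph, and so does each gadget together with its main job. Split graphs are chordal, and the pieces are joined at cut vertices. So the graph is chordal.

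In the \emph{ideal} schedule of a gadget, $q_k$ starts at time $(k-1)n$. Let $g=O(M^3n)$ be its value.

\begin{lemma}\label{lem:complete}
$\OPT\le\nu g+\tau Mn+20n^2$.
\end{lemma}
\begin{proof}
Schedule all gadgets ideally and fix a minimum vertex cover. The vertices of type $i$ outside the cover are processed one by one during $[(2i-2)n,(2i-1)n)$. The vertices of the cover are processed during $[(M+7)n,(M+8)n)$. For each edge, choose an endpoint in the cover, say of type $i$, and process the edge during $[(2i-2)n,(2i-1)n)$. The other endpoint has a different type, so there is no conflict. The main jobs contribute at most $\tau Mn+8n\nu=\tau Mn+20n^2$.
\end{proof}

\begin{lemma}\label{lem:sound}
From a schedule of value $B$ we can find, in polynomial time, a vertex cover of size at most $(B-\nu g)/(Mn)+8\beta$.
\end{lemma}
\begin{proof}
Call a gadget \emph{good} if each $q_k$ starts in $[(k-1)n,(k-1)n+\beta]$. A good gadget has value at least $g$. We claim that any other gadget has value at least $g+Mn$. If its jobs are in the order $q_1,\dots,q_8$, then none is earlier than in the ideal schedule and one is more than $\beta$ later. This costs at least $M^2\beta=Mn$. If they are in another order, remove idle time and sort them by swapping consecutive jobs. Each swap lowers the value by at least $M^2n$. This proves the claim.

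Call a main job \emph{expensive} if its gadget is not good or if it completes after time $Mn$. There are at most $(B-\nu g)/(Mn)$ expensive jobs. Call the intervals $[kn,kn+\beta)$, for $k=0,\dots,7$, the \emph{gaps}. The vertex jobs form a clique, so at most $8\beta$ of them are processed in a gap. Select these vertices, all expensive vertices, and one endpoint of each expensive edge. We show that this is a vertex cover.

Let $R_k=[(k-1)n+\beta,kn)$ for $k\le7$, and $R_8=[7n+\beta,(M+7)n)$. In a good gadget, $q_k$ is processed throughout $R_k$. The gaps and the intervals $R_k$ together cover $[0,Mn)$. Hence, a vertex of type $i$ that is not selected is processed in $R_{2i-1}$.

Now consider an edge that is not expensive. Its job is longer than a gap and avoids all $R_k$, except $R_{2i-1}$ for its two types $i$. So, for one of these types, it lies within $[(2i-2)n,(2i-1)n+\beta)$. Since its length is $n$, it is processed throughout $R_{2i-1}$. Its endpoint of type $i$ is adjacent to it and therefore is not processed in $R_{2i-1}$. So that endpoint is selected.
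\end{proof}

By Lemma~\ref{lem:complete}, $\OPT=O(M^3n^2)$. So for constant $M$, a PTAS would find a schedule of value at most $\OPT+n^2\le\nu g+\tau Mn+21n^2$. Lemma~\ref{lem:sound} turns it into a vertex cover of size at most $\tau+29n/M\le(1+58/M)\tau$. Since $M$ is arbitrary, this is a PTAS for vertex cover in cubic graphs. Theorem~\ref{th:hard} follows.

\end{document}
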